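\documentclass{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\mathrm{wt}}
\begin{document}
\pagestyle{headings}
\mainmatter
\title{Almost periodic sequences with exact substring complexity and fastest recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Exact substring complexity and fastest recurrence}
\institute{}
\maketitle

\begin{abstract}
Rumyantsev and Ushakov proved that for every $\alpha<1$ there is an almost periodic binary sequence whose long substrings $x$ all have Kolmogorov complexity at least $\alpha|x|$, and that the same holds in every dimension.

We construct an almost periodic sequence in which every substring of length $n$ has complexity $\alpha n+O(\log n)$ and occurs in every interval of length $n^{O(1)}2^{\alpha n}$. In dimension $d\ge2$, every cube of side $n$ has complexity $\alpha n^d+O(n^{d-1})$ and occurs in every cube of volume $2^{\alpha n^d+O(n^{d-1})}$.

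Then we prove that in every dimension both error terms have the smallest possible order.
\end{abstract}

\section{Complex substrings and their recurrence}

Fix a real $\alpha\in(0,1)$ and an integer $d\ge1$. A \emph{sequence} is a function $\omega\colon\Z^d\to\{0,1\}$. Its \emph{$n$-cubes} are its restrictions to cubes of side $n$, taken up to translation; for $d=1$ they are substrings. Let $p(n)$ be the number of different $n$-cubes. Let $R(n)$ be the least $N$ such that every $N$-cube of $\omega$ contains all its $n$-cubes. The sequence is \emph{almost periodic} if $R(n)$ is always finite. We write $\K$ for plain Kolmogorov complexity~\cite{suv} and $|x|$ for the volume of $x$. Logarithms are binary.

Levin's lemma~\cite{dls} gives a sequence with $\K(x)\ge\alpha|x|$ for all long substrings. Rumyantsev and Ushakov~\cite{ru} made such a sequence almost periodic, for every $d$. The lower bound was later refined by Miller~\cite{miller} and extended to countable groups by Rosenfeld~\cite{rosenfeld}. These versions can be made almost periodic too, since every nonempty subshift contains a minimal one. Sequences for which $\alpha$ is the exact threshold were considered by Hirschfeldt and Kach; see~\cite{khan}.

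To our knowledge, two questions have remained unanswered. How close to $\alpha|x|$ can the complexity of \emph{all} cubes be kept? And how small can $R(n)$ be? Related work controls the number $p(n)$, either for minimal subshifts~\cite{grillenberger,gmz,cd} or for subshifts with few forbidden strings~\cite{br}, but not the complexity of individual substrings. We answer both questions in terms of
$$
\sigma(n)=n^{d-1}+\log n .
$$

\begin{proposition}\label{main}
There exist an almost periodic sequence $\omega$ and a constant $C$ such that for every $n$ and every $n$-cube $x$ of $\omega$
$$
|\K(x)-\alpha n^d|\le C\sigma(n),\qquad
R(n)^d\le 2^{\alpha n^d+C\sigma(n)} .
$$
\end{proposition}

The number $\alpha$ need not be computable, and the version of complexity is irrelevant at this precision. Applying the statement to some $\alpha'\in(\alpha,1)$ gives the theorems of~\cite{ru}. Neither occurrence of $\sigma(n)$ can be replaced by $o(\sigma(n))$:

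\begin{proposition}\label{optimal}
Assume that the cubes of a sequence satisfy $\K(x)\ge\alpha|x|-o(|x|)$.

\textup{(a)} If $d=1$, then for infinitely many $n$ some substring of length $n$ has complexity greater than $\alpha n+\frac{\alpha}{10}\log n$.

\textup{(b)} If $d=1$, then $R(n)\ge\frac{\alpha}{600}\,n\,2^{\alpha n}$ for infinitely many $n$.

\textup{(c)} If $d\ge2$, then $\log p(n)\ge\alpha n^d+cn^{d-1}$ for some $c>0$ and all $n$. Hence $R(n)^d\ge2^{\alpha n^d+cn^{d-1}}$, and some $n$-cube has complexity at least $\alpha n^d+cn^{d-1}-1$.
\end{proposition}

The proof of Proposition~\ref{main} relativizes, with constants independent of the oracle. Following~\cite{ru}, take a family $F$ of forbidden cubes as the oracle. A member of $F_n$ has relativized complexity at most $\log|F_n|+O(\log(n+1))$, so we get a combinatorial statement.

\medskip\noindent\textbf{Corollary.} \emph{There is $C=C(\alpha,d)$ with the following property. If for each $n$ a set $F_n$ of at most $2^{\alpha n^d-C\sigma(n)}$ cubes of side $n$ is forbidden, then some sequence avoids all of them and has $R(n)^d\le2^{\alpha n^d+C\sigma(n)}$.}

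\section{Construction of the sequence}

To get the upper bound for complexity, one would like to leave an $\alpha$-fraction of the positions free and write zeros elsewhere. But forbidding simple substrings then pushes the entropy below $\alpha$, and all long substrings become too simple. So we alternate two operations. At each scale we forbid something, and at the next scale we release just enough new bits to compensate. As in~\cite{ru}, bits have ranks, but here they are independent variables rather than copies.

Fast recurrence requires every permitted pattern to be easy to extend. For this reason complexity is tested only on blocks of a grid, with a tolerance that grows with the block.

In this section and the next, constants in $O(\cdot)$ and $\Omega(\cdot)$ depend only on $d$ and the universal machine. We choose two sufficiently large integers $A_1,A_2$, and then a sufficiently large starting level $j_0$.

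\paragraph{Cells, blocks and windows.}
Fix a power of two $b\ge300d$, and put $\ell_j=b^j$ and $\sigma_j=\sigma(\ell_j)$. For $j\ge j_0$, cut $\Z^d$ by a grid through the origin into equal boxes, the \emph{cells of level $j$}. Their first side is the least power of $3$ that is at least $\ell_j$, and their other sides equal $\ell_j$. Let $N_j$ be their volume and $\Gamma_j$ the lattice of periods of the grid. A cell of level $j+1$ is divided into at least $100d$ parts along each axis, and $N_{j+1}=O(N_j)$.

A \emph{group} is a $2\times\dots\times2$ array of adjacent cells of one level. Some levels are \emph{checked}: $j_0$ is checked, and the next checked level after $j$ is the first $j'$ with $\sigma_{j'}\ge2^{d+1}\sigma_j$. Thus $\sigma_{j'}=O(\sigma_j)$. A \emph{block} is a nonempty union of cells from one group of a checked level. If a block $B$ consists of $k$ cells of level $j$, put $g(B)=A_1k\sigma_j$. Then
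\begin{equation}\label{margin}
g(B)-g(B')\ge A_1\sigma_j/2\quad\text{for every block }B'\subsetneq B .
\end{equation}

Let $\Phi$ be the $d\times d$ matrix with entries $\Phi_{rs}=\min(r,s)$; its determinant is~$1$. We construct a sequence $\xi$ and define $\omega$ by $\omega(\Phi v)=\xi(v)$. The preimage under $\Phi$ of a cube of side $n$ is a \emph{window of size $n$}. For $d=1$, windows are intervals and $\omega=\xi$. The purpose of $\Phi$ and of the powers of $3$ is explained in Section~\ref{multi}.

The construction has one step for each level $j\ge j_0$. A step assigns ranks, imposes tests and defines a number $h_j$. We put $h_{j_0-1}=0$.

\paragraph{Ranks.}
Let $r_j$ be the integer such that
\begin{equation}\label{tuning}
1\le(\alpha-h_{j-1})N_j-r_j<2 .
\end{equation}
In each cell of level $j$ we give \emph{rank $j$} to $r_j$ of the available positions, declare three others \emph{vacant}, and set the remaining available positions to zero. For $j=j_0$ all positions are available. For $j>j_0$ the available positions are the vacant positions of the subcells of level $j-1$. In this case we require that all vacant positions of the group of subcells at the lowest corner of the cell get rank $j$. This group is called a \emph{$(j-1)$-slot}. The choice is made by a fixed computable rule, identically in all cells.

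A position that eventually gets a rank is \emph{free}. A \emph{filling} of a set is an assignment of bits to it with zeros at all positions that are not free.

\paragraph{Tests.}
Each test has a \emph{region}, and we say that the test lies in a set (or meets it) if its region does. A filling of $V$ is \emph{valid} if it passes all tests lying in $V$. Let $Z(V)$ be the number of valid fillings.

If $j$ is checked, each block $B$ of level $j$ carries a \emph{complexity test}. Replace the bits of rank greater than $j$ in $B$ by zeros and read $B$ in lexicographic order. The test requires the resulting string to have complexity at least $\alpha|B|-g(B)$.

For a checked level $j$, a \emph{$j$-word} $w$ is a pattern on a window inside a $j$-slot, together with the position of this window in the slot. A slot \emph{shows} $w$ if its filling extends $w$. Let $f(w)$ be the fraction of valid fillings of a $j$-slot that show $w$; it is the same for all $j$-slots. If $d\ge2$, each cell $D$ of level $i$ carries a \emph{recurrence test}: for every checked $j$, every $j$-word $w$ with
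\begin{equation}\label{popular}
f(w)N_i\ge2^{A_2\sigma_j}
\end{equation}
must be shown by some slot in $D$. Inequality~\eqref{popular} forces $i>j+1$, so this definition refers only to earlier steps. For $d=1$ we impose no recurrence tests.

Tests of level $j$ are $\Gamma_j$-periodic and depend only on bits of rank at most $j$. We give each of them the \emph{weight} $\ell_j^{-4d}$. Let $\partial V$ be the set of points of $V$ that have a neighbour outside $V$, diagonal neighbours included. Regions are connected in this sense, and each point belongs to $O(1)$ regions of each level. Hence the tests that meet $V$ without lying in it have total weight $O(|\partial V|)$.

\paragraph{Entropy.}
Let $Z_j(V)$ be the number of assignments to the bits of rank at most $j$ in $V$ that pass all tests of level at most $j$ lying in $V$. Let $h_j$ be the limit of $|V|^{-1}\log Z_j(V)$ over large boxes made of cells of level $j$. By subadditivity, it is also the infimum over all such boxes. So~\eqref{tuning} gives the following property.

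\medskip\noindent$(*)$ \emph{A cell of level $j$ has at least $2^{\alpha N_j-2}$ fillings that pass all tests of lower levels lying in it.}\medskip

Lemma~\ref{local} below, for tests of level at most $j$, uses only the steps up to $j$; vacant positions can meanwhile be kept at zero. The tests of level $j$ have weight $O(\ell_j^{-4d})$ per cell, so the lemma gives
\begin{equation}\label{entropy}
h_j=h_{j-1}+r_j/N_j-O(\ell_j^{-4d}/N_j) .
\end{equation}
For large $j_0$ this implies $1\le(\alpha-h_j)N_j\le2.5$. With $\beta=N_{j+1}/N_j$ we get $\beta-2<r_{j+1}\le2.5\beta$, and thus $3\cdot2^d\le r_{j+1}\le3\beta-3$. Therefore the next step is possible. The first step is possible because $0<\alpha<1$ and $j_0$ is large. Note that $h_j\to\alpha$ and that $r_j=O(1)$ for $j>j_0$.

\section{A local lemma with pinned bits}

A finite family $S$ of tests is \emph{closed} if, together with any test, it contains all tests whose regions are strictly inside the region of that test. A \emph{pin} is a filling $u$ of a set $U\subseteq\Z^d$. It \emph{suits} $S$ if for each test in $S$, with region $B$, one of the following holds:
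\begin{itemize}
\item $B\cap U$ is empty;
\item $B\subseteq U$, and $u$ passes the test;
\item $B\cap U$ is a block strictly inside $B$, and $u$ passes the complexity test of this block.
\end{itemize}
Let $P_u$ be the distribution that has $u$ on $U$ and independent fair bits at all other free positions. We write $P_u(S)$ for the probability of passing all tests in $S$, and $\wt(S)$ for their total weight.

\begin{lemma}\label{local}
If $S'\subseteq S$ are closed and $u$ suits $S$, then
$$
P_u(S)\ge4^{-\wt(S\setminus S')}P_u(S') .
$$
\end{lemma}

The proof follows the induction of the Lov\'asz local lemma~\cite{el}, with numbers of valid fillings in place of unconditional probabilities, in the spirit of~\cite{rosenfeld,br}. The induction needs an estimate for the probability that a word is missing, which we prove first.

\begin{lemma}\label{missing}
Let $D$ be a cell of level $i$, and let $S$ be a closed family containing all tests strictly inside $D$. Assume that Lemma~\ref{local} holds for $S$ and its closed subfamilies. Let $u$ suit $S$, and let $D\cap U$ be empty or a block strictly inside $D$. If $w$ is a $j$-word with $y=f(w)N_i\ge2^{A_2\sigma_j}$, then
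$$
P_u(\text{no slot in $D$ shows $w$}\mid S)\le2^{-\sqrt y}.
$$
\end{lemma}

\begin{proof}
Write $f=f(w)$, and let $s$ be the first level with $fN_s\ge y^{1/4}$. For large $A_2$ we have $j+3<s<i$ and $fN_s=O(y^{1/4})$. The set $U$ meets at most $2^d$ subcells of $D$ of level $i-1$. Hence $D$ contains $m=\Omega(y^{3/4})$ cells $D_1,\dots,D_m$ of level $s$ that are disjoint from $U$. Remove from $S$ all tests of level at least $s$ that meet one of these cells. The remaining family $S_1$ is closed, and the removed weight is $O(m\ell_s^{-4d})=O(my^{-1/4})$.

Fix $k$, and condition $P_u(\cdot\mid S_1)$ on all bits outside $D_k$. They form a pin $u'$ that suits $S_1$. Indeed, a test of $S_1$ that meets both $D_k$ and its complement is a complexity test of level below $s$. Its part outside $D_k$ is a smaller block, whose test belongs to $S_1$ and is passed. We claim that
\begin{equation}\label{success}
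P_{u'}(\text{some slot in $D_k$ shows $w$}\mid S_1)\ge y^{-1/8}.
\end{equation}

Call a $j$-slot in $D_k$ \emph{inner} if its cell of level $s-1$ does not touch the boundary of $D_k$. There are $J\ge N_s/(2N_{j+1})$ inner slots, so $Jf\ge1$. Let $Q$ be an inner slot and $z$ a valid filling of it. A test of $S_1$ that meets $Q$ lies in $D_k$. It either lies in $Q$ or intersects $Q$ in a smaller block. Therefore the pin $u'\cup z$ suits $S_1$.

Let $S_2$ be obtained from $S_1$ by removing the tests that meet $Q$ without lying in it. Their weight is $O(\sigma_j)$. Conditioned on $S_2$, the filling of $Q$ is uniform among the valid ones. Lemma~\ref{local} for the pin $u'\cup z$ gives
$$
P_{u'}(z,S_1)\ge2^{-O(\sigma_j)}P_{u'}(z,S_2)
=2^{-O(\sigma_j)}\frac{P_{u'}(S_2)}{Z(Q)}
\ge2^{-O(\sigma_j)}\frac{P_{u'}(S_1)}{Z(Q)} .
$$
So, given $S_1$, the slot $Q$ shows $w$ with probability at least $f2^{-O(\sigma_j)}$. Lemma~\ref{local} for the pin $u'$ and the same two families bounds this probability from above by $f2^{O(\sigma_j)}$. Removing the tests across the boundaries of two inner slots, we see in the same way that both show $w$ with probability at most $f^22^{O(\sigma_j)}$.

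Let $X$ be the number of inner slots that show $w$. Since $Jf\ge1$, the probability that $X>0$ is at least $(\mathbf{E}X)^2/\mathbf{E}X^2\ge2^{-O(\sigma_j)}$. For large $A_2$ this proves~\eqref{success}.

Apply~\eqref{success} for $k=1,\dots,m$ in turn, and restore the removed tests by Lemma~\ref{local}. The probability in question is at most
$$
4^{O(my^{-1/4})}(1-y^{-1/8})^m\le2^{-\Omega(y^{5/8})}\le2^{-\sqrt y}. \eqno\square
$$
\end{proof}

\noindent\emph{Proof of Lemma~\ref{local}.}
We use induction on $|S|$, for all pins at once. Adding tests in order of increasing size keeps a family closed, so we may assume that $S=S'\cup\{T\}$. Since $1-t\ge4^{-t}$ for $0\le t\le1/2$, it suffices to prove
$$
P_u(T\text{ fails}\mid S')\le\wt(T).
$$
This is clear if $T$ lies in $U$, so assume that it does not.

\emph{Let $T$ be a recurrence test of level $i$.} Lemma~\ref{missing} applies to $S'$. There are at most $2^{3q}$ different $j$-words, where $q=2^dN_j$. If a $j$-word satisfies~\eqref{popular}, then $f(w)\ge2^{-q}$, so $\ell_i\le N_i\le y2^q$. Also $y\ge\ell_j^{A_2}$. For large $A_2$ it follows that $2^{-\sqrt y}\le\ell_i^{-4d}2^{-3q-j}$. Summing over $w$ and $j$ gives the required bound.

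\emph{Let $T$ be the complexity test of a block $B$ of level $j$.} Put $B'=B\cap U$ and $V=B\setminus B'$. Remove from $S'$ the tests that meet $V$ without lying in it. The rest is closed, and the removed weight is $O(\sigma_j)$. After this removal, the filling of $V$ is independent of the other bits. By the induction hypothesis,
\begin{equation}\label{ratio}
P_u(T\text{ fails}\mid S')\le2^{O(\sigma_j)}\,Y_{\mathrm{bad}}/Y .
\end{equation}
Here $Y$ counts the fillings of $V$ that pass the tests of $S'$ lying in $V$, and $Y_{\mathrm{bad}}$ counts the fillings of $V$ that, together with $u$, fail $T$.

The set $V$ is a disjoint union of cells, $O(1)$ of each level up to $j$. First keep only those tests of $S'$ that lie in one of these cells and have a lower level than that cell. By $(*)$, at least $2^{\alpha|V|-O(j)}$ fillings pass them. The other tests of $S'$ lying in $V$ have total weight $O(\sum_{i\le j}\ell_i^{d-1})=O(\sigma_j)$. The induction hypothesis for the empty pin gives
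$$
Y\ge2^{\alpha|V|-O(\sigma_j)} .
$$

If $B'$ is empty, then $Y_{\mathrm{bad}}=O(2^{\alpha|B|-g(B)})$, because $T$ ignores only $O(1)$ bits. Otherwise, let $v$ be $u|_{B'}$ with the bits of rank above $j$ replaced by zeros. It differs in $O(1)$ places from the string examined by the test of $B'$. Hence
$$
\K(v)\ge\alpha|B'|-g(B')-O(\log\ell_j).
$$
Suppose that $v$ has at least $2^k$ extensions to $B$ of complexity less than $\alpha|B|-g(B)$. The patterns on $B'$ with this property can be enumerated given $O(\log\ell_j)$ bits, and there are at most $2^{\alpha|B|-g(B)-k+1}$ of them. So
$$
\K(v)\le\alpha|B|-g(B)-k+O(\log\ell_j).
$$
Comparing the two bounds and using~\eqref{margin}, we get in both cases
$$
Y_{\mathrm{bad}}\le2^{\alpha|V|-A_1\sigma_j/2+O(\sigma_j)} .
$$
For large $A_1$, the right-hand side of~\eqref{ratio} is thus at most $\ell_j^{-4d}$. \qed

\section{Proof of the main result}\label{proof}

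From now on constants may also depend on $\alpha$. By Lemma~\ref{local} and compactness, some filling $\xi$ of $\Z^d$ passes all tests. We show that any such $\xi$ works. It is enough to consider large $n$.

If $V$ is a disjoint union of sets $V_k$, Lemma~\ref{local} gives
\begin{equation}\label{glue}
\log Z(V)=\sum_k\log Z(V_k)-O\Bigl(\sum_k|\partial V_k|\Bigr),
\end{equation}
and the same holds for each $Z_j$. Also $0\le\log Z(V)\le|V|$. If $V$ is a cell or a group of level $j$, then
\begin{equation}\label{cell}
\log Z(V)=\alpha|V|+O(\ell_j^{d-1}).
\end{equation}
The lower bound follows from $(*)$ and Lemma~\ref{local}. For the upper bound, tile a large box by copies of $V$, apply~\eqref{glue} to $Z_j$, and use $h_j\le\alpha$.

\begin{lemma}\label{count}
A window $W$ of size $n$ has $\log Z(W)=\alpha n^d+O(\sigma(n))$.
\end{lemma}

For $d=1$ this follows from~\eqref{glue} and~\eqref{cell}, since an interval is a disjoint union of $O(\log n)$ cells and $O(1)$ further points. The case $d\ge2$ is proved in Section~\ref{multi}.

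\paragraph{Describing valid fillings.}
Let $Q$ be a group of a checked level $j$. We claim that, given $O(\sigma_j)$ bits of advice, one can list the fillings of $Q$, or of a window in $Q$, and enumerate the invalid ones.

The advice contains the position of the window, the numbers $r_i$ for $i\le j$, and the information on which vacant positions of $Q$ are free. It also contains the integer thresholds of the complexity tests. These take $O(\sigma_{j'})$ bits for each checked level $j'\le j$, hence $O(\sigma_j)$ bits in all. Failures of complexity tests can now be enumerated.

For $d\ge2$ we need the recurrence tests as well. By~\eqref{popular}, those lying in $Q$ involve only $j'$-words with $\ell_{j'}=O(\log\ell_j)$. For each threshold of these levels $j'$, add to the advice the exact number of strings of the corresponding length that fall below it. This takes $O((\log\ell_j)^d)=O(\sigma_j)$ bits. It makes the complexity tests of these levels decidable, and so determines, level by level, the relevant fractions $f(w)$ and recurrence tests. The claim is proved.

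Consequently, if there are at most $2^k$ valid fillings with some decidable property, then each of them has complexity at most $k+O(\sigma_j)$ plus the length of a description of the property. Indeed, we wait until at most $2^k$ candidates remain and then give an index.

\paragraph{Complexity.}
Let $j$ be the first checked level such that $\ell_j$ exceeds the diameter of a window of size $n$. Then $\sigma_j=O(\sigma(n))$, and every window $W$ of size $n$ lies in a group $Q$ of level $j$. Put $w=\xi|_W$. Lemma~\ref{count} and the preceding observation give
\begin{equation}\label{upper}
\K(w)\le\alpha n^d+O(\sigma(n)).
\end{equation}
Let $e$ be the number of valid fillings of $Q$ that extend $w$. The complexity test of $Q$ and the same observation give
\begin{equation}\label{chain}
\alpha|Q|-O(\sigma(n))\le\K(\xi|_Q)\le\K(w)+\log e+O(\sigma(n)).
\end{equation}
By~\eqref{glue}, \eqref{cell} and Lemma~\ref{count},
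$$
\log e\le\log Z(Q\setminus W)\le\alpha|Q|-\alpha n^d+O(\sigma(n)).
$$
Thus $\K(w)\ge\alpha n^d-O(\sigma(n))$, and the first assertion of Proposition~\ref{main} is proved.

\paragraph{Recurrence.}
Inequalities~\eqref{upper} and~\eqref{chain} also show that $w$ has many extensions:
$$
\log e\ge\alpha|Q|-\alpha n^d-O(\sigma(n)).
$$
Translate $Q$ onto a $j$-slot by a vector of $\Gamma_j$. All vacant positions of the slot are free, and the tests lying in it ignore them. So valid fillings of $Q$ become valid fillings of the slot, and $w$ becomes a $j$-word with
$$
f(w)\ge2^{-\alpha n^d-O(\sigma(n))}.
$$
Hence there is a level $i$ with $N_i\le2^{\alpha n^d+O(\sigma(n))}$ such that~\eqref{popular} holds for all the words obtained in this way from windows of size $n$.

We claim that every cell $D$ of level $i$ contains $w$. For $d\ge2$ this is guaranteed by the recurrence test. For $d=1$, apply Lemma~\ref{missing} with the empty pin and with all tests lying in $D$. At most $2^{-\sqrt y}Z(D)$ valid fillings of $D$ have no slot showing $w$, where $y\ge n^{A_2}\ge n^4$. Since $\log N_i=O(n)$, each of these fillings has complexity at most $\alpha N_i-n^2+O(n)$. But $D$ is a window, so $\K(\xi|_D)\ge\alpha N_i-O(n)$. Therefore $\xi|_D$ is not one of them, and the claim follows.

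Every window of size $O(\ell_i)$, with a suitable constant, contains a cell of level $i$. So $R(n)^d=O(N_i)$. This proves Proposition~\ref{main}, apart from Lemma~\ref{count} for $d\ge2$.

\section{Multidimensional case}\label{multi}

Let $d\ge2$. Cutting a window into cells would cost $O(n^{d-1})$ at each of $\log n$ levels. To avoid the extra logarithm, we tile the space almost exactly by copies of the window that all occupy the same position relative to the grid. This is possible because windows are skew and the sides of the cells are coprime.

Let $t$ be the last level with $\ell_t^4\le n$. The tests of higher levels lying in $W$ have total weight $O(n^d\ell_t^{-4d})=O(1)$. By Lemma~\ref{local},
$$
\log Z(W)=\log Z_t(W)+\#\{\text{bits of rank}>t\text{ in }W\}+O(1).
$$
For $i>t$ with $\ell_i\le n$, the window contains $r_in^d/N_i+O((n/\ell_i)^{d-1})$ bits of rank $i$. All higher ranks together contribute $O(1)$ bits, since these are vacant positions of $O(1)$ cells. By~\eqref{entropy}, $\sum_{i>t}r_i/N_i=\alpha-h_t+O(\ell_t^{-4d})$. So $W$ contains $(\alpha-h_t)n^d+O(n^{d-1})$ bits of rank greater than $t$. It remains to prove that
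\begin{equation}\label{tiling}
\log Z_t(W)=h_tn^d+O(n^{d-1}).
\end{equation}

We work in the coordinates of $\omega$. There $W$ is a cube, and $Z_t$ is invariant under the lattice $\Lambda=\Phi\Gamma_t$. Let $a$ be the first side of a cell of level $t$, and put $q=a\ell_t\le3\sqrt n$. Then $\Lambda\supseteq q\Z^d$. The $r$-th coordinates of the vectors $\Phi(ae_1)$ and $\Phi(\ell_te_2)$ are a power of $3$ and a power of $2$, so they are coprime. Hence for each $r$ there is $\gamma_r\in\Lambda$ whose $r$-th coordinate is exactly $n$ and whose other coordinates lie in $[0,q)$. The determinant of $\gamma_1,\dots,\gamma_d$ equals
$$
n^d+O(n^{d-2}q^2)=n^d+O(n^{d-1}).
$$

Obtain $W^\circ$ from $W$ by deleting the points that are within distance $dq$ of two different facets. This deletes $O(n^{d-1})$ points. The translates of $W^\circ$ by the vectors $\sum_r z_r\gamma_r$, $z\in\Z^d$, are disjoint. Indeed, if $z=\pm e_r$, or if some $|z_r|\ge2$, then some coordinate of the shift is at least $n$ in absolute value. For any other $z\ne0$, two coordinates are at least $n-dq$ in absolute value, so the two cubes overlap only in deleted points.

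These translates leave $O(n^{d-1})$ points uncovered per tile. They all have the same value of $Z_t$, and each has a boundary of size $O(n^{d-1})$. Applying~\eqref{glue} to a large box, we get
$$
h_t\bigl(n^d+O(n^{d-1})\bigr)=\log Z_t(W^\circ)+O(n^{d-1}).
$$
One more application of~\eqref{glue} replaces $W^\circ$ by $W$. This proves~\eqref{tiling}, and completes the proofs of Lemma~\ref{count} and Proposition~\ref{main}.

\section{Lower bounds}

We now prove Proposition~\ref{optimal}. Let $h=\lim n^{-d}\log p(n)=\inf n^{-d}\log p(n)$ be the entropy of the sequence. Cutting a large cube into cubes of a fixed size and encoding each by its index shows that $\K(x)\le h|x|+o(|x|)$. Hence $h\ge\alpha$.

We use the following standard approximation twice. Let $a$ and $k\ge1$ be integers, and let $G$ be a set of at least $2^k$ strings of complexity at most $a$. Enumerate all strings of complexity at most $a$ in portions of size $2^{k-1}$, and let $\mathcal A$ be the union of the complete portions. Then
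\begin{equation}\label{portion}
|\mathcal A|\le2^{a+1},\quad|\mathcal A\cap G|\ge2^{k-1},\quad\K(\mathcal A)\le a-k+2\K(a)+O(1).
\end{equation}
For the last bound, specify $a$ and write the number of complete portions with exactly $a-k+2$ bits.

\paragraph{Proof of \textup{(a)}.}
The idea is related to the proofs that such sequences cannot be generated probabilistically~\cite{rum,bp}. Suppose that $\K(x)\le\alpha|x|+c\log|x|$ for all long substrings, where $c=\alpha/10$. Then $p(n)\le2^{\alpha n+o(n)}$.

Take a large $n$ and put $a=4^n$. Let $N$ be the largest integer with $\alpha N+c\log N\le a$. Apply~\eqref{portion} to the set $G$ of all substrings of length $N$, with $k=\lfloor\alpha N\rfloor$. Here $a-k\le\alpha n/5+O(1)$ and $\K(a)=O(\log n)$.

Each $x\in G$ contains at least $2^{\alpha n/2}$ different strings of length $n$. Otherwise we could list them and get $\K(x)\le\alpha N/2+O(N/n+n2^n)$, which is too small. By averaging, some string of length $n$ occurs in at least $2^{k-\alpha n/2-o(n)}$ members of $\mathcal A\cap G$.

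Now repeat the following operation on $\mathcal A$: select the first $n$-bit string that occurs in the largest number of remaining members, and delete these members. Until a substring of our sequence is selected, no member of $G$ is deleted, so each step deletes at least $2^{k-\alpha n/2-o(n)}$ members. A substring is therefore selected within $2^{a-k+\alpha n/2+o(n)}$ steps. It is determined by $\mathcal A$, $n$ and the number of the step. Its complexity is at most $(\frac15+\frac15+\frac12)\alpha n+o(n)$, a contradiction.

\paragraph{Proof of \textup{(b)}.}
We show that every sequence of entropy $h>0$ has $R(n)\ge\varepsilon n2^{hn}$ for infinitely many $n$, where $\varepsilon=h/600$. Informally, a long substring cannot collect all substrings of length $n$ much faster than a coupon collector.

Suppose that $R(n)<\varepsilon n2^{hn}$ for all large $n$. Since $p\le R$, we have $\log p(l)\le hl+\log(l+1)+O(1)$ for all $l$. For a large $n$ put
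$$
L=\lceil2^{hn/4}\rceil,\quad m=\lceil R(n)/L\rceil,\quad N=mL,\quad\tau=N/p(n)\le2\varepsilon n .
$$
Let $X$ be a uniformly random member of the set of substrings of length $N$, and cut it into pieces $X_1,\dots,X_m$ of length $L$. The Shannon entropies satisfy
\begin{equation}\label{shannon}
hN\le H(X)\le\sum_tH(X_t)\le hN+O(mn).
\end{equation}

Choose a set $\mathcal W$ of substrings of length $n$, taking each independently with probability $\rho=n^{-3}$. An occurrence of a word of $\mathcal W$ is \emph{crowded} if it overlaps an occurrence of a different word of $\mathcal W$. On average, $X$ has at most $\rho N$ occurrences of words of $\mathcal W$, and at most $2n\rho^2N$ crowded ones. By the Markov and Chebyshev inequalities we can fix $\mathcal W$ so that $|\mathcal W|\ge\rho p(n)/2$, the expected number of occurrences is at most $8\tau|\mathcal W|$, and the expected number of crowded ones is $o(|\mathcal W|)$. Note that $m/|\mathcal W|\le2^{-hn/4+o(n)}$.

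Order $\mathcal W$. Let $I_{w,t}$ be the indicator that $w$ occurs in $X_t$, and put
$$
\pi_{w,t}=\Pr\bigl[I_{w,t}=1\mid(I_{w',t})_{w'<w}\bigr].
$$
Call the pair $(w,t)$ \emph{predicted} if $\pi_{w,t}>1/2$. Let $\Delta$ be the expected number of predicted pairs. The expected number of predicted pairs with $I_{w,t}=1$ is then at least $\Delta/2$. We first show that $\Delta=o(|\mathcal W|)$.

Encode $X_t$ as follows. List the words that have a crowded occurrence within $X_t$. For each predicted word that occurs and is not listed, cut out its first occurrence. These $k$ cuts are disjoint. Record $k$, the positions of the cuts in the order of $\mathcal W$, the $k+1$ remaining substrings, and the bit $I_{w,t}$ for each predicted word.

The decoder recovers the indicators in order, and with them the contents of the cuts. This is possible because a word that is neither predicted nor listed cannot overlap a cut, so it occurs if and only if it is visible in one of the remaining substrings. Each cut saves $hn$ bits and costs $2\log L+O(1)$ bits. We thus have a prefix-free code of length at most
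$$
hL-k\bigl(hn/2-O(1)\bigr)+\#\text{predicted}+O(n)\,(\#\text{listed}+1).
$$
Take expectations, sum over $t$ and use $\sum_tH(X_t)\ge hN$. This gives $\Delta=o(|\mathcal W|)$.

Let $\mu_w$ be the conditional law of the row $(I_{w,t})_t$ given all earlier rows. Let $\nu_w$ be the law of independent bits with means $\pi_{w,1},\dots,\pi_{w,m}$. The chain rule, the data processing inequality and~\eqref{shannon} bound the Kullback--Leibler divergences:
\begin{align*}
\sum_w\mathbf{E}\,\mathrm{KL}(\mu_w\|\nu_w)
&=\sum_tH\bigl((I_{w,t})_w\bigr)-H\bigl((I_{w,t})_{w,t}\bigr)\\
&\le\sum_tH(X_t)-H(X)=O(mn).
\end{align*}
Now average over $X$ and a uniformly random $w\in\mathcal W$. Every word occurs in $X$, and fewer than $mn$ occurrences cross the ends of the pieces. So the average $\mu_w$-probability of the zero row is at most $mn/|\mathcal W|$. By Pinsker's inequality, its average $\nu_w$-probability is at most $2^{-hn/8+o(n)}$.

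On the other hand, $\sum_t\pi_{w,t}$ has mean at most $8\tau$. With probability at least $1/2-o(1)$, this sum is at most $16\tau$ and no pair $(w,t)$ is predicted. In that case the $\nu_w$-probability of the zero row is
$$
\prod_t(1-\pi_{w,t})\ge4^{-16\tau}\ge2^{-64\varepsilon n}.
$$
This is a contradiction, because $64\varepsilon<h/8$.

\paragraph{Proof of \textup{(c)}.}
If $h>\alpha$ the claim is immediate, so let $h=\alpha$. We use two standard facts~\cite{keller}. The orbit closure of the sequence carries a shift-invariant probability measure of entropy $h$. And the entropy per site of a stationary random field equals the conditional entropy of one site given all lexicographically earlier sites.

Take such a measure, and let the first coordinate be the most significant one. Let $h'\ge\alpha$ be the entropy per site of the restriction of the field to a hyperplane $v_1=\mathrm{const}$. Reveal an $n$-cube site by site. Each site of the first layer contributes at least $h'$ to the entropy, and each other site contributes at least $\alpha$. Hence
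$$
\log p(n)\ge\alpha n^d+(h'-\alpha)n^{d-1}.
$$
It remains to rule out $h'=\alpha$.

Suppose that $h'=\alpha$, and tile $\Z^d$ by cubes of a large side $n$. Given all lexicographically earlier tiles, a tile has entropy exactly $\alpha n^d$, while each of its $n$ layers has entropy at most $h'n^{d-1}=\alpha n^{d-1}$. So the layers are conditionally independent. For a suitable value of the condition, the support of the tile is therefore a product
$$
G=G_1\times\dots\times G_n
$$
of sets of layers, with $|G|\ge2^{\alpha n^d}$, all of whose members are $n$-cubes of the sequence.

Apply~\eqref{portion} with $k=\lfloor\alpha n^d\rfloor$ and $a=k+o(n^d)$. There are at most $2^s$ product sets, where $s=n2^{n^{d-1}}$. A random sample of $s2^{a-k+2}$ members of $\mathcal A$ misses a given product set having at least $2^{k-1}$ members in $\mathcal A$ with probability at most $e^{-s}$. So some sample meets all such product sets, and one can be found from $\mathcal A$, $n$ and $k$ by exhaustive search. It has size $2^{o(n^d)}$ and complexity $o(n^d)$. It meets $G$, so some $n$-cube of the sequence has complexity $o(n^d)$, a contradiction.

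The last two assertions of (c) follow by counting: $R(n)^d\ge p(n)$, and fewer than $p(n)$ strings have complexity below $\log p(n)-1$. Proposition~\ref{optimal} is proved.

\section{Remarks}

For $d=1$, the right half of our sequence has the same substrings as the whole sequence. So Proposition~\ref{main} also holds for one-sided sequences, the setting of the main result of~\cite{ru}.

The Corollary is optimal in the same sense as Proposition~\ref{main}. If we forbid the cubes of complexity less than $\alpha n^d-C\sigma(n)-1$, then every sequence that avoids them is subject to Proposition~\ref{optimal}.

We have found the order of the two error terms, but not the best constants. In particular, for $d=1$ the bound $R(n)=O(n^C2^{\alpha n})$ is attainable for some $C$ and unattainable for $C<1$. We do not know whether $C=1$ is possible.

\end{document}
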